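\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
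\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Closed forms of stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With tools from differential Galois theory, we determine which stable probability densities have a closed form. The normal, Cauchy and L\'evy densities are the only elementary ones, as has long been expected. For rational index other than one we find the least $d\geq 1$ for which the density is $d$-reducible, and we list the Pfaffian densities. If the index is irrational, or if it is one and the law is asymmetric, the density satisfies no algebraic differential equation. The same method shows that the ordinary generating series of labelled trees is differentially transcendental.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper applies differential algebra to an old problem in probability: deciding which stable densities can be written in closed form. We measure closed forms on the scale that runs from the elementary functions, through the Liouvillian, Pfaffian and $d$-reducible functions, to the differentially algebraic ones. We locate every stable density on the real line on this scale.

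\subsection{Elementary densities}

The \emph{stable laws}, introduced by L\'evy \cite{Levy}, are the nondegenerate limits of normalized sums of independent, identically distributed real random variables. Up to an affine change of variable, such a law is determined by an \emph{index} $\alpha\in(0,2]$ and a \emph{skewness} $\beta\in[-1,1]$. Its characteristic function is
\[
\begin{cases}
\exp\left(-|t|^\alpha\left(1-i\beta\sgn(t)\tan\frac{\pi\alpha}{2}\right)\right) & \text{if } \alpha\neq1,\\[2pt]
\exp\left(-|t|-i\frac{2\beta}{\pi}\,t\log|t|\right) & \text{if } \alpha=1.
\end{cases}
\]
The law has a smooth density, which is analytic away from at most one point. Throughout the paper, $f$ is the restriction of this density to an arbitrary open interval on which it is positive and analytic.

Elementary formulas for $f$ are known in three cases. Up to affine changes they are
\[
\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad \frac{1}{\pi(1+x^2)},\qquad \frac{e^{-1/(2x)}}{\sqrt{2\pi x^3}}\quad(x>0).
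\]
These are the normal law ($\alpha=2$), the Cauchy law ($\alpha=1$, $\beta=0$) and the L\'evy law ($\alpha=\frac12$, $\beta=\pm1$). The lack of further formulas is a familiar obstacle in statistical work with stable laws, and the list is expected to be complete; see for instance \cite[Chapter 1]{Nolan}.

Earlier work has concentrated on finding representations. Bergstr\"om \cite{Berg} and Feller \cite[XVII.6]{Feller} gave convergent series. Zolotarev \cite[\S2.10]{Zol} expressed some densities of index $\frac13,\frac12,\frac23$ and $\frac32$ by Macdonald, Fresnel and Whittaker functions, and more formulas of this kind are in \cite{GF}. For rational $\alpha\neq1$ there are representations by generalized hypergeometric functions \cite{HJ,PG}, whose order grows with the height of $\alpha$, and for general $\alpha\neq 1$ by Fox functions \cite{Sch}. None of these rules out a simpler formula, and we know of no earlier proof that the list is complete. Our first result is Theorem \ref{thm:elementary} below:

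\begin{mainthm}\label{thmA}
A stable density is elementary if and only if the law is normal, Cauchy or L\'evy. It is Liouvillian if and only if the law is Cauchy or $\alpha\in\{\frac12,2\}$.
\end{mainthm}

\subsection{Reducibility and differential transcendence}

One may want to allow special functions in a closed form. A convenient framework is Nishioka's $d$-reducibility \cite{Nish}: a function is $d$-reducible if it can be reached by solving finitely many algebraic differential equations in succession, each of order at most $d$. The class is already large for $d=1$. It contains everything built by algebraic operations, integration and composition from exponentials, logarithms, elliptic functions, the Lambert function, and solutions of second order linear equations such as the Airy, Bessel, Whittaker and Gauss hypergeometric functions.

For rational index we compute the exact order that is needed. This is Theorem \ref{thm:rational} below:

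\begin{mainthm}\label{thmB}
Let $\alpha\neq1$ be rational, and let $q$ be the larger of its numerator and denominator in lowest terms. For every skewness and every $d\geq1$, the density $f$ is $d$-reducible if and only if $d\geq q-2$.
\end{mainthm}

Apart from the Cauchy law, no order suffices for the remaining laws. This is Theorem \ref{thm:transc} below:

\begin{mainthm}\label{thmC}
Suppose that $\alpha$ is irrational, or that $\alpha=1$ and $\beta\neq0$. Then $f$ satisfies no nontrivial algebraic differential equation over $\CC(x)$.
\end{mainthm}

The case $\alpha=\beta=1$ is Landau's law for the energy loss of a charged particle \cite{Landau}. Together, the two theorems show that the indices in Zolotarev's formulas are the only further ones at which such formulas can exist:

\begin{maincor}
The following are equivalent:
\begin{itemize}
\item $f$ is $1$-reducible,
\item $f$ is $\CC$-Pfaffian on some domain,
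\item the law is Cauchy, or $\alpha\in\{\frac13,\frac12,\frac23,\frac32,2\}$.
\end{itemize}
\end{maincor}

Theorem \ref{thmC} has a combinatorial by-product. Pak and Yeliussizov asked whether a sequence must be P-recursive when its ordinary and exponential generating series are both differentially algebraic \cite{Pak}. Supporting results for the Bell numbers and their relatives were obtained from functional equations \cite{Klazar,BDR}. A positive answer predicts that $\sum n^{n-2}x^n$, the ordinary series of labelled trees, is differentially transcendental. We prove this in Corollary \ref{cor:trees}.

\subsection{Where the densities lie}

The classes we consider are nested:
\begin{multline*}
\text{elementary}\Rightarrow\text{Liouvillian}\Rightarrow\CC\text{-Pfaffian}\Rightarrow1\text{-reducible}\\
\Rightarrow2\text{-reducible}\Rightarrow\cdots\Rightarrow\text{differentially algebraic}.
\end{multline*}
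The table gives the first class in this chain that contains $f$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Law & First class containing $f$\\ \hline
normal, Cauchy, L\'evy & elementary\\
$\alpha=\frac12$, $|\beta|<1$ & Liouvillian\\
$\alpha\in\{\frac13,\frac23,\frac32\}$ & $\CC$-Pfaffian\\
$\alpha$ rational, $q\geq4$ & $(q-2)$-reducible\\
$\alpha$ irrational, or $\alpha=1$ and $\beta\neq0$ & none
\end{tabular}
\end{center}

\subsection{Techniques and organization}

We take our starting idea from Freitag, Jimenez and Nagloo \cite{FJN}: a function built from equations of small order can only have a restricted binding group, so a large binding group excludes a closed form on every domain. Their work extends results of Singer \cite{Singer} and Nguyen \cite{Nguyen} on towers of linear equations. Section \ref{sec:prelim} gives the two versions of this principle that we need, and recalls formulas for stable densities.

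Section \ref{sec:rational} treats rational indices and proves Theorem \ref{thmB}. There the binding group is that of a confluent hypergeometric equation, and we obtain it from a theorem of Katz \cite{Katz}.

Section \ref{sec:irrational} proves Theorem \ref{thmC} and then Theorem \ref{thmA}. Here there is no differential equation to start from, so we construct directly a Lie algebra of derivations that takes the place of the binding group. The construction adapts Ramis's exponential torus (see \cite[Chapters 3 and 8]{vdPS}), \'Ecalle's alien derivations \cite{Ecalle} and the decomposition of exponential integrals into thimbles \cite{Pham}. We prove what we use from these theories. The decisive step is that the translates of a single derivation of rank one move the density in infinitely many independent directions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential algebra}

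Our reference for Picard--Vessiot theory is \cite{vdPS}. Fix a sufficiently saturated and homogeneous differentially closed field $\mc U$ containing $\CC(z)$, and let $C$ be its field of constants.

\begin{defn}
Let $a\in\mc U$, and consider towers of differential subfields $C(z)=K_0\subset K_1\subset\dots\subset K_l$ of $\mc U$ with $a\in K_l$. The element $a$ is:
\begin{itemize}
\item \emph{$d$-reducible} if there is such a tower with $\trdeg(K_{i+1}/K_i)\leq d$ for all $i$;
\item \emph{Liouvillian} if there is one with each $K_{i+1}=K_i(t)$, where $t$ is algebraic over $K_i$, or $t'\in K_i$, or $t'/t\in K_i$;
\item \emph{elementary} if there is one with each $K_{i+1}=K_i(t)$, where $t$ is algebraic over $K_i$, or $t'=b'/b$, or $t'/t=b'$, for some $b\in K_i$.
\end{itemize}
It is \emph{differentially algebraic} if $\CC(z)\langle a\rangle$ has finite transcendence degree over $\CC$, and \emph{differentially transcendental} otherwise.
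\end{defn}

We always take $d\geq1$. These terms apply to an analytic function $g$ through any embedding of $\CC(z)\langle g\rangle$ into $\mc U$ over $\CC(z)$. They depend only on the type of $g$ over $\CC(z)$, and in particular they are insensitive to shrinking the domain.

Concatenating towers shows that each class is a differential field. Each is preserved by affine substitutions and by $z\mapsto z^r$ for nonzero $r\in\QQ$. Differential algebraicity is also preserved by the substitutions $\exp$ and $\log$. The Liouvillian and the $d$-reducible functions are closed under solving first order linear equations, homogeneous or not.

Following \cite{FJN}, a holomorphic function is \emph{$\CC$-Pfaffian} if it belongs to a sequence $g_1,\dots,g_n$ with $g_i'\in\CC[z,g_1,\dots,g_i]$ for all $i$. Such a function is $1$-reducible.

For a linear equation, the binding group over the constants is the differential Galois group. Theorem C of \cite{FJN} says that if this group is $\mathrm{GL}_n$, then the generic solution is not $(n-2)$-reducible. We also need symplectic groups, and for this we replace the generic transitivity used there by a dimension count. The group theory involved is standard.

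\begin{lem}\label{lem:codim}
Let $n\geq2$, and let $H$ be $\SL_n$, or $\Symp_n$ with $n$ even. Every proper closed subgroup of $H$ has codimension at least $n-1$.
\end{lem}

\begin{proof}
Let $m<\dim H$ be the dimension of the subgroup. We may assume $m>0$. The $m$-dimensional subalgebras of $\operatorname{Lie}H$ form a nonempty projective variety, so one of them, say $\mathfrak s$, is fixed by a Borel subgroup. As $\operatorname{Lie}H$ is simple, the normalizer of $\mathfrak s$ is a proper parabolic subgroup. Its Lie algebra contains $\mathfrak s$. Hence $\dim H-m\geq\dim H/P$ for some maximal parabolic subgroup $P$.

For $\SL_n$ this dimension is $k(n-k)$ with $1\leq k<n$. For $\Symp_n$ it is $k(n-k)-k(k-1)/2$ with $1\leq k\leq n/2$. All these numbers are at least $n-1$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $L$ be a linear differential operator of order $n\geq2$ over $\CC(z)$ whose Galois group contains $H=\SL_n$ or $H=\Symp_n$. If some nonzero solution of $L$ is $d$-reducible, then $d\geq n-1$.
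\end{prop}

\begin{proof}
Take a tower $K_0\subset\dots\subset K_l$ witnessing reducibility. Let $E$ be the differential field generated over $C(z)$ by all solutions of $L$ in $\mc U$. Each $EK_i/K_i$ is a Picard--Vessiot extension, and the Galois groups form a chain $G_0\supset\dots\supset G_l$. Since $\dim G_i=\trdeg(EK_i/K_i)$, we have
\[
\dim G_i\leq\trdeg(EK_{i+1}/K_i)\leq\dim G_{i+1}+d .
\]
Extending the constants does not change the Galois group as an algebraic group, so $G_0\supset H$. On the other hand $G_l$ fixes a nonzero solution, so it does not contain $H$. Choose $i$ with $H\subset G_i$ and $H\not\subset G_{i+1}$. Then $H/(H\cap G_{i+1})$ injects into $G_i/G_{i+1}$, and Lemma \ref{lem:codim} gives $n-1\leq d$.
\end{proof}

The second version of the principle is infinitesimal. Let $M\supset\CC(z)$ be a differential field with constants $\CC$. We write $\mathfrak g(M)$ for the Lie algebra of derivations of $M$ that vanish on $\CC(z)$ and commute with $d/dz$. When $M$ is a Picard--Vessiot extension, this is the Lie algebra of the binding group.

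\begin{lem}\label{lem:linearize}
If $v\in M$ is differentially algebraic, then $\{Dv: D\in\mathfrak g(M)\}$ is a finite-dimensional $\CC$-vector space, and its elements are differentially algebraic.
\end{lem}

\begin{proof}
Choose a nonzero polynomial $P$ over $\CC(z)$ with $P(v,\dots,v^{(r)})=0$, first with $r$ minimal and then with minimal degree in the last variable $Y_r$. Applying $D$ gives
\[
\sum_{i=0}^r\frac{\partial P}{\partial Y_i}(v,\dots,v^{(r)})\,(Dv)^{(i)}=0 .
\]
This is a linear equation for $Dv$ over $\CC(z)\langle v\rangle$. It does not depend on $D$, and its leading coefficient is nonzero.
\end{proof}

\subsection{Formulas for stable densities}

Put $\gamma=\min(\alpha,1/\alpha)$. For $\gamma<1$ we use the entire function
\[
W(z)=\int_0^\infty e^{-s+zs^\gamma}\,ds=\sum_{n\geq0}a_nz^n,\qquad a_n=\frac{\Gamma(1+n\gamma)}{n!}.
\]
For $\gamma=1$ we use the entire function
\[
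\Psi(\xi)=\int_0^\infty e^{\xi s-s\log s}\,ds .
\]

\begin{fact}[{\cite[XVII.6]{Feller}, \cite[\S2.4]{Zol}}]\label{fact:series}
Let $\alpha\neq1$, let $X$ have the characteristic function given in the introduction, and let $\rho$ be the probability that $X>0$. The density of a suitable positive multiple of $X$ is given for $x>0$ by
\[
\frac1{\pi x}\sum_{n\geq1}(-1)^{n-1}a_n\sin(n\pi\tau)\,x^{nr},
\]
where $(\tau,r)=(\alpha\rho,-\alpha)$ if $\alpha<1$, and $(\tau,r)=(\rho,1)$ if $\alpha>1$.
\end{fact}

\begin{lem}\label{lem:formula}
The following hold after shrinking the interval and making an affine change of the random variable.
\begin{enumerate}
\item If $\alpha\neq1$, there are $c\neq0$ and $\omega\neq1$ with $|\omega|=1$ such that
\[
2\pi i\,xf(x)=W(z)-W(\omega z),\qquad z=cx^r,
\]
with $r$ as in Fact \ref{fact:series}. When $\gamma=\frac12$, we have $\omega=-1$ exactly for the normal and L\'evy laws.
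\item If $\alpha=1$ and $\beta\neq0$, there is $b\geq\pi$ such that
\[
2\pi i\,f(x)=\Psi(-x+ib)-\Psi(-x-ib).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $X$ by $-X$ if necessary, we may assume that the interval lies in $(0,\infty)$. Then $\rho>0$, and $0<\tau<1$. Take $c=-e^{-i\pi\tau}$ and $\omega=e^{2\pi i\tau}$ in Fact \ref{fact:series}. If $\alpha=2$, then $\tau=\frac12$. If $\alpha=\frac12$, then $\tau=\frac12$ exactly when $\rho=1$, which is the L\'evy law.

(2) We may assume that $\beta>0$, and that the characteristic function is $\exp(-\frac{\pi}{2\beta}|t|-it\log|t|)$. Put $b=\frac\pi2(1+1/\beta)$. With $s=it$, the part $t>0$ of the Fourier inversion integral becomes
\[
\frac1{2\pi i}\int_0^{i\infty}e^{(-x+ib)s-s\log s}\,ds .
\]
At $s=Re^{i\theta}$ the exponent has real part $-R\big((x+\log R)\cos\theta+(b-\theta)\sin\theta\big)$. For large $R$ this is at most $-R$ on all of $0\leq\theta\leq\pi/2$. So the contour can be turned to the positive real axis, which gives $\Psi(-x+ib)/2\pi i$. The part $t<0$ is the complex conjugate.
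\end{proof}

\section{Rational index}\label{sec:rational}

\subsection{Preliminaries on hypergeometric equations}

We need the following part of Katz's computation of the Galois groups of confluent hypergeometric equations. See also \cite{BBH} for earlier results of this kind.

\begin{fact}[{\cite[\S\S3.2, 3.5 and Theorem 3.6]{Katz}}]\label{fact:katz}
Let $n>m\geq0$ with $n\geq2$, let $c\neq0$, and write $\theta=t\,d/dt$. Consider the operator
\[
\prod_{i=1}^n(\theta-\mathsf a_i)-c\,t\prod_{j=1}^m(\theta-\mathsf b_j).
\]
Assume that no $\mathsf a_i-\mathsf b_j$ is an integer. Then the operator is irreducible, and its differential module over $\CC(t)$ is unchanged when integers are added to the $\mathsf a_i$ and $\mathsf b_j$.

Assume also that for no integer $e\geq2$ is the multiset of the $\mathsf a_i$ modulo $\ZZ$ invariant under adding $1/e$. Let $H$ be the derived group of the identity component of the Galois group. Then $H$ acts irreducibly, and:
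\begin{itemize}
\item if $n-m$ is odd, then $H=\SL_n$;
\item if $n-m$ is even, then $H$ is $\SL_n$, $\Symp_n$ or $\SO_n$, except possibly when $n-m=6$ and $n\in\{7,8,9\}$.
\end{itemize}
\end{fact}

\subsection{The binding group}

For the rest of this section $\gamma=p/q$, where $1\leq p<q$ are coprime. Put $\vartheta=z\,d/dz$ and
\[
A(\vartheta)=\prod_{j=1}^{q-1}(\vartheta-j),\qquad B(\vartheta)=\gamma\prod_{j=1}^{p-1}(\gamma\vartheta+j),\qquad L=A(\vartheta)-z^qB(\vartheta).
\]
The functional equation of $\Gamma$ gives $A(n+q)a_{n+q}=B(n)a_n$ for all $n\geq0$. Since $A$ vanishes at $1,\dots,q-1$, it follows that
\begin{equation}\label{eq:LW}
LW=A(0).
\end{equation}

\begin{prop}\label{prop:group}
If $q\geq3$, then $L$ is irreducible over $\CC(z)$, and its Galois group contains $\SL_{q-1}$ or $\Symp_{q-1}$.
\end{prop}

\begin{proof}
In the variable $t=z^q$, the operator $L$ is a constant multiple of the one in Fact \ref{fact:katz}, with $n=q-1$, $m=p-1$, $\mathsf a_i=i/q$ and $\mathsf b_j=-j/p$. Passing from $\CC(t)$ to $\CC(z)$ does not change the identity component of the Galois group.

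No $\mathsf a_i-\mathsf b_j$ is an integer, since $p$ and $q$ are coprime. The $\mathsf a_i$ are the nonzero elements of the group $\frac1q\ZZ/\ZZ$, a set which no nontrivial translation preserves. So Fact \ref{fact:katz} applies. Its exceptional cases would require $(p,q)$ to be $(2,8)$, $(3,9)$ or $(4,10)$, and none of these pairs is coprime.

It remains to exclude $\SO_n$ when $p$ and $q$ are both odd. Adding integers to the $\mathsf a_i$, we may replace the operator by
\[
\widetilde L=\prod_{i=1}^{(q-1)/2}\left(\theta^2-\frac{i^2}{q^2}\right)-c\,t\,Q(\theta),\qquad Q(\theta)=\prod_{j=1}^{p-1}\left(\theta+\frac jp\right).
\]
The adjoint of $tQ(\theta)$ with respect to $dt/t$ is $Q(-\theta)t=tQ(-\theta-1)=tQ(\theta)$. Thus $\widetilde L$ is self-adjoint. Lagrange's identity $v\widetilde Lw-w\widetilde Lv=\theta\,\Omega(v,w)$ then provides a nondegenerate alternating form $\Omega$ on the solution space, invariant under the Galois group. By Schur's lemma, the irreducible group $H$ cannot also preserve a nonzero symmetric form.
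\end{proof}

\subsection{Reducibility of the density}

By Lemma \ref{lem:formula}, the density is elementary, Liouvillian or $d$-reducible exactly when
\[
h(z)=W(z)-W(\omega z)
\]
is. This function is nonzero because $\omega\neq1$, but it need not solve $L$. Let $L_\omega=A(\vartheta)-\omega^qz^qB(\vartheta)$. By \eqref{eq:LW}, this operator sends $W(\omega z)$ to $A(0)$, and so
\begin{equation}\label{eq:Lh}
L_\omega h=(L_\omega-L)W=(1-\omega^q)\,z^qB(\vartheta)W .
\end{equation}

\begin{lem}\label{lem:reduce}
Let $\mc C$ be the class of Liouvillian functions, or the class of $d$-reducible functions. If $h\in\mc C$, then some nonzero solution of $L$ is in $\mc C$. If all solutions of $L$ are in $\mc C$, then $h\in\mc C$.
\end{lem}

\begin{proof}
Suppose that $h\in\mc C$. If $\omega^q=1$, then $Lh=0$ by \eqref{eq:Lh}. Otherwise \eqref{eq:Lh} shows that $B(\vartheta)W\in\mc C$. As $B(\vartheta)$ is a constant times a product of first order operators, we get $W\in\mc C$. Then $W(z)-W(e^{2\pi i/q}z)$ is a nonzero solution of $L$ in $\mc C$.

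For the second statement, variation of constants in \eqref{eq:LW} gives $W\in\mc C$, and hence $h\in\mc C$.
\end{proof}

\begin{thm}\label{thm:rational}
Let $\alpha\neq1$ be rational, with $\gamma=p/q$ as above.
\begin{enumerate}
\item $f$ is $d$-reducible if and only if $d\geq q-2$.
\item $f$ is $\CC$-Pfaffian on some domain if and only if $q\leq3$.
\item $f$ is Liouvillian if and only if $q=2$.
\item $f$ is elementary if and only if the law is normal or L\'evy.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $v$ is a nonzero solution of $L$, then $v'/v$ satisfies an equation of order $q-2$. So $v$ is $\max(1,q-2)$-reducible, and so is $h$ by Lemma \ref{lem:reduce}. Conversely, suppose that $q\geq3$ and that $h$ is $d$-reducible. Lemma \ref{lem:reduce} and Propositions \ref{prop:group} and \ref{prop:tower} give $d\geq q-2$.

(2) The condition is necessary by (1). Suppose that $q\leq3$. The operators $L$ and $L_\omega$ are monic in $\vartheta$ and of order at most two, with coefficients in $\CC[z]$. Moreover $\vartheta$ is a constant multiple of $x\,d/dx$. On a small disc, start a Pfaffian chain in the variable $x$ with $1/x$ and $z$. For each of the two operators, append in turn the logarithmic derivatives $\vartheta v/v$ of a basis of solutions, which satisfy Riccati equations when $q=3$, then the solutions, the inverse of their Wronskian, and the integrals occurring in variation of constants. The function $f$ is a polynomial in this chain, so it can be appended as well.

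(3) If $q=2$, then $L$ has order one, and $h$ is Liouvillian by Lemma \ref{lem:reduce}. If an irreducible operator has a nonzero Liouvillian solution, then the identity component of its Galois group is solvable \cite[\S1.5]{vdPS}. For $q\geq3$ this is excluded by Proposition \ref{prop:group}, so $h$ is not Liouvillian.

(4) By (3) we may assume $q=2$. Then $B=\frac12$, and solving \eqref{eq:LW} gives
\[
W(z)=1+\frac z2\,e^{z^2/4}\int_{-\infty}^ze^{-t^2/4}\,dt .
\]
This is not elementary, by Liouville's theorem on the error function \cite{Ros}. So \eqref{eq:Lh} shows that $h$ can be elementary only if $\omega^2=1$, that is, if $\omega=-1$. In that case $h=\sqrt\pi\,ze^{z^2/4}$. We conclude by Lemma \ref{lem:formula}.
\end{proof}

\section{Irrational index and index one}\label{sec:irrational}

\subsection{Preliminaries on Laplace transforms}

In this section the independent variable is called $y$. Let $\mc A_+$ be the set of functions of $y>0$ of the form
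\[
a(y)=\int_0^{e^{i\theta}\infty}e^{-y\zeta}g(\zeta)\,d\zeta ,
\]
where $g$ is holomorphic on some sector $0<\arg\zeta<\epsilon$ with $\epsilon<\pi/2$, and is bounded there by a polynomial in $|\zeta|$. The integral does not depend on $\theta\in(0,\epsilon)$. Define $\mc A_-$ in the same way, using sectors $-\epsilon<\arg\zeta<0$.

The conditions on $g$ are preserved by convolution and by multiplication by $\zeta$. So $\mc A_\pm$ is a $\CC$-algebra without unit, closed under $d/dy$. It contains $1/y$. Put
\[
\mc R_\pm=\sum_{\lambda\in\CC}e^{-\lambda y}\mc A_\pm .
\]
These rings consist of analytic functions on $(0,\infty)$, so they have fraction fields.

\begin{lem}\label{lem:direct}
The sums defining $\mc R_+$ and $\mc R_-$ are direct.
\end{lem}

\begin{proof}
Suppose that $\sum_je^{-\lambda_jy}a_j=0$, where the $\lambda_j$ are distinct and $a_j\neq0$ is the transform of $g_j$. Choose a direction $\theta$ lying in all the sectors, such that the numbers $\Re(\lambda_je^{-i\theta})$ are distinct. Say the least one has $j=1$. The relation continues analytically to the ray $y=te^{-i\theta}$, $t\geq1$, on which each $a_j$ is bounded. Hence for some $c>0$,
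\[
\int_0^\infty e^{-ts}g_1(se^{i\theta})\,ds=O(e^{-ct})\qquad(t\to+\infty).
\]
It follows that the entire function $\int_0^ce^{t(c-s)}g_1(se^{i\theta})\,ds$ is bounded for $t>0$. It has exponential type, it is bounded for $\Re t\leq0$, and it tends to $0$ as $t\to-\infty$. By the Phragm\'en--Lindel\"of principle in the two right quadrants, it is bounded, and thus zero. So $g_1$ vanishes on a segment, and therefore identically. This contradicts $a_1\neq0$.
\end{proof}

Thus $\mc R_\pm$ is graded by $\lambda$, and the formula
\[
\Delta_\pm\left(e^{-\lambda y}a\right)=\lambda e^{-\lambda y}a\qquad(a\in\mc A_\pm)
\]
defines a $\CC$-linear derivation of it. This derivation kills $1/y$ and commutes with $d/dy$. It therefore extends to an element of $\mathfrak g(\operatorname{Frac}\mc R_\pm)$.

\subsection{Paths of steepest descent}

Until the end of Subsection \ref{subsec:transc}, either $\gamma\in(0,1)$ is irrational or $\gamma=1$. Define entire functions $F$ and $\phi$, and a number $\mu$, by
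\[
\begin{array}{llll}
F(\xi)=W(e^{(1-\gamma)\xi}),&\phi(w)=e^w-e^{\gamma w},&\mu=e^{2\pi i/(1-\gamma)}&\text{if }\gamma<1,\\[3pt]
F(\xi)=\Psi(\xi),&\phi(w)=we^w,&\mu=1&\text{if }\gamma=1.
\end{array}
\]
The function $\phi$ has exactly one real critical point $w_*$, and $\phi(w_*)=-\kappa$ with $\kappa>0$. If $\gamma=1$, there is no other critical point. If $\gamma<1$, then
\begin{equation}\label{eq:quasi}
\phi\left(w+\tfrac{2\pi i}{1-\gamma}\right)=\mu\,\phi(w),\qquad F\left(\xi+\tfrac{2\pi i}{1-\gamma}\right)=F(\xi),
\end{equation}
the critical points are $w_*+\frac{2\pi i}{1-\gamma}\ZZ$, and $\mu$ is not a root of unity. In both cases the critical points are nondegenerate and have pairwise distinct values.

Fix $u\in\RR$, and put
\[
\psi=e^{iu}\phi,\qquad\Lambda_u=\{0\}\cup\{-\kappa e^{iu}\mu^k:k\in\ZZ\},\qquad J(\Gamma)=\int_\Gamma e^{-y\psi(w)}e^w\,d\psi(w).
\]
Let $\Gamma_k$ be the line $\RR-i(u+2\pi k)$. In the integral defining $F(\xi)$, take $\xi=\log y+i(u+2\pi k)$, substitute $s=e^{\xi+w}$ and integrate by parts. This gives
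\begin{equation}\label{eq:ek}
e_k(y):=e^{-iu}y^{-2}F(\log y+iu+2\pi ik)=J(\Gamma_k).
\end{equation}
Let $\mc V_u$ be the $\CC$-span of the $e_k$ for $k\in\ZZ$.

\begin{lem}\label{lem:indep}
The $e_k$ are linearly independent.
\end{lem}

\begin{proof}
Let $P=\sum c_kT^k$ be a nonzero Laurent polynomial. According as $\gamma<1$ or $\gamma=1$, the function $\sum c_kF(\xi+2\pi ik)$ equals
\[
\sum_{n\geq0}a_nP\left(e^{2\pi in(1-\gamma)}\right)e^{n(1-\gamma)\xi}\qquad\text{or}\qquad\int_0^\infty P\left(e^{2\pi is}\right)e^{\xi s-s\log s}\,ds .
\]
The first is nonzero because $\gamma$ is irrational. The second is nonzero because the Laplace transform is injective.
\end{proof}

We want to decompose the $e_k$ according to the gradings of $\mc R_+$ and $\mc R_-$. We begin with the behaviour of $\psi$ at infinity.

\begin{lem}\label{lem:ends}
\
\begin{enumerate}
\item There are $\delta>0$ and a domain $U$ such that $\psi:U\to\{0<|\zeta|<\delta\}$ is a universal covering, and $\arg\psi-\gamma\Im w$ is bounded on $U$. Suppose that $\psi$ has a finite limit along a path tending to $\infty$. Then $\Re w\to-\infty$ along the path, the limit is $0$, and the path is eventually in $U$.
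\item Suppose that a path satisfies $\psi(w(t))=\zeta_0\pm t$ for all $t\geq0$. Then $\Re w(t)\to+\infty$, and $\Im w(t)$ converges. For the plus sign, the limit is $-(u+2\pi k)$ for some $k\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $R$, the function $\psi$ has no zero on the half-plane $\Pi=\{\Re w\leq-R\}$, and $|\psi'/\psi-\gamma|<\gamma/2$ there. A branch of $\log\psi$ on $\Pi$ therefore satisfies
\[
|\log\psi(w_1)-\log\psi(w_2)|\geq\tfrac\gamma2|w_1-w_2|,
\]
so it is injective and proper. On the boundary of $\Pi$ we have $|\psi|\geq\delta$ for some $\delta>0$. So the image of $\Pi$ meets the half-plane $\{\Re<\log\delta\}$ in a nonempty set that is open and closed in it, and hence contains it. Take $U=\{w\in\Pi:|\psi(w)|<\delta\}$. The bound on $\arg\psi-\gamma\Im w$ is clear from the formula for $\phi$.

Now consider a path as in the statement. If $\gamma=1$, then $\Re w\to-\infty$ because $|\psi|=|w|e^{\Re w}$. If $\gamma<1$, then $\Re w$ is bounded above. Were it not to tend to $-\infty$, arbitrarily late arcs of the path of diameter one would lie in a fixed vertical strip. By \eqref{eq:quasi} we can translate them into a compact set without changing the oscillation of $\psi$ on them. A limit of these arcs is then a continuum of diameter one on which $\psi$ is constant, which is absurd. So in both cases the path is eventually in $\Pi$. By properness $\log\psi$ cannot converge along it, and so the limit of $\psi$ is $0$.

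(2) We have $\psi'/\psi\to1$ as $|\psi|\to\infty$. Hence $dw/dt=(1+o(1))/t$, and $w\sim\log t$. The argument of $\phi(w)e^{-w}$ thus tends to $0$. So $\arg\psi=u+\Im w+o(1)$ modulo $2\pi$, and the claim follows.
\end{proof}

A \emph{trajectory} is a maximal solution of $dw/dt=1/\psi'(w)$ in the complement of the critical points. Along it, $\psi$ moves horizontally to the right at unit speed. By Lemma \ref{lem:ends}, each end of a trajectory is of one of three kinds. It may tend to a critical point. It may tend to $\infty$ in $U$ with $\psi\to0$, in which case we say that it is \emph{at the origin}. Otherwise it is defined for infinite time.

The half-plane $\Re\zeta>\kappa$ contains no critical or asymptotic value of $\psi$. So each component of its preimage is mapped onto it biholomorphically. The inverse map has derivative $O(1/|\zeta|)$ at infinity, so all trajectories in one component give the same integer $k$ in Lemma \ref{lem:ends}(2). Each $k$ arises from exactly one component. Indeed, $\Re\psi>\kappa$ on the far right of the strip $|\Im w+u+2\pi k|<1$, and a trajectory starting far enough along $\Gamma_k$ stays in this strip because $|\arg\psi|$ does not increase. We call this component the \emph{valley} $V_k$.

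Say that $u$ is \emph{generic} if no two points of $\Lambda_u$ have the same imaginary part. This excludes countably many values. We use only generic $u$ and $u=\pi$. In $\Lambda_\pi=\{0\}\cup\{\kappa\mu^k\}$, the only two points with the same imaginary part are $0$ and $\kappa$. For these values of $u$ we obtain the following paths.
\begin{itemize}
\item The two trajectories leaving a critical point both end in valleys. Together with that point they form its \emph{thimble}.
\item A trajectory from the origin to a valley is a \emph{ray}. For generic $u$, every trajectory leaving the origin is a ray.
\item For $u=\pi$, the two trajectories arriving at $w_*$ are the two halves of the real axis. So exactly one trajectory leaving the origin is not a ray, namely $(-\infty,w_*)$. Continuing it by either half of the thimble of $w_*$ gives two \emph{broken rays}.
\end{itemize}
By Lemma \ref{lem:ends} and Cauchy's theorem, $J(\Gamma)=e_k$ if $\Gamma$ is a ray or broken ray ending in $V_k$. Likewise $J(\Gamma)=e_k-e_l$ if $\Gamma$ is a thimble running from $V_l$ to $V_k$.

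\begin{lem}\label{lem:chain}
Every valley can be reached by a finite chain of thimbles from a valley in which a ray or a broken ray ends. Hence each $e_k$ is the integral over one ray or broken ray, plus a finite signed sum of integrals over thimbles.
\end{lem}

\begin{proof}
Call a valley \emph{good} if it can be reached in this way, and \emph{bad} otherwise. The two ends of a thimble are both good or both bad, and we use the same word for its critical point. Call any other point bad if its trajectory ends in a bad valley or at a bad critical point, and good otherwise.

We claim that the good points and the bad points both form open sets. At a point whose trajectory ends in a valley, this is continuous dependence on initial conditions. A trajectory passing close to a critical point either ends there or goes on close to one half of the thimble. This settles the critical points, and the points whose trajectories end at them.

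Finally, suppose that the trajectory of $w$ ends at the origin. Then $w$ is good. Use the coordinate $\log\psi$ on $U$. The trajectory of a nearby point either is the same trajectory, or passes close to the point with $\psi=\delta/2$ on one of the two adjacent trajectories leaving the origin. Those two points are good, and by the previous paragraph they have neighbourhoods of good points. This proves the claim.

There are good points, and $\CC$ is connected. So there is no bad point, and hence no bad valley.
\end{proof}

\begin{lem}\label{lem:pure}
\
\begin{enumerate}
\item If $\Gamma$ is a ray, then $J(\Gamma)\in\mc A_+\cap\mc A_-$.
\item If $\Gamma$ is the thimble of a critical point with value $\lambda$, then $J(\Gamma)$ is a nonzero element of $e^{-\lambda y}(\mc A_+\cap\mc A_-)$.
\item For $u=\pi$, the broken rays can be labelled $B_+$ and $B_-$ so that $J(B_\pm)\in\mc A_\pm$.
\end{enumerate}
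\end{lem}

\begin{proof}
We have $|e^w|\leq\mathrm{const}\cdot(1+|\psi(w)|)$ on all of $\CC$. So for any branch $w(\zeta)$ of $\psi^{-1}$, the function $e^{w(\zeta)}$ satisfies the growth condition in the definition of $\mc A_\pm$.

A ray is parametrized by a branch $w(\zeta)$ along $(0,\infty)$, and $J(\Gamma)$ is the Laplace transform of $e^{w(\zeta)}$. This branch extends to a sector $|\arg\zeta|<\epsilon$. Indeed, it extends near $0$ because $U$ is a covering, over $\Re\zeta>\kappa$ by the description of the valleys, and in between by compactness. This proves (1).

The same argument applies to the two halves $w_1(\lambda+\zeta)$ and $w_2(\lambda+\zeta)$ of a thimble, using a square root as local coordinate near $\lambda$. Then $e^{\lambda y}J(\Gamma)$ is, up to sign, the transform of $e^{w_1}-e^{w_2}$. This function is nonzero for small $\zeta>0$, which proves (2).

For (3), continue the branch parametrizing $(-\infty,w_*)$ past $\kappa$, either just above or just below it. The same argument extends it to a thin sector on that side of the positive axis. By the square root model at $w_*$, the boundary values on the two sides describe the two broken rays.
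\end{proof}

\subsection{A condition for differential transcendence}\label{subsec:transc}

Take $u=\pi$, and let $M=\CC(y)\langle e_k:k\in\ZZ\rangle$. Put $S=J(B_+)-J(B_-)$. This is the integral over the thimble of $w_*$, so it is a nonzero element of $\mc V_\pi$. The two gradings disagree on the broken rays, and this produces a derivation of rank one on $\mc V_\pi$.

\begin{prop}\label{prop:N}
There is $N\in\mathfrak g(M)$ with $NS=0$ and $Ne_k=\chi_kS$ for all $k$, where $\chi_k\in\{0,1\}$ and the set $\{k:\chi_k=1\}$ is finite and nonempty.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pure}, both $\Delta_+$ and $\Delta_-$ kill the integral over a ray, and both multiply the integral over a thimble by its critical value. From $J(B_+)=J(B_-)+S$ we also get
\[
\Delta_+J(B_+)=0,\quad\Delta_-J(B_+)=\kappa S,\quad\Delta_+J(B_-)=-\kappa S,\quad\Delta_-J(B_-)=0 .
\]
By Lemma \ref{lem:chain}, both derivations are therefore defined on $\mc V_\pi$ and preserve it. So they restrict to elements of $\mathfrak g(M)$.

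Let $N=(\Delta_--\Delta_+)/\kappa$. It kills the integrals over rays and thimbles, including $S$, and it sends both $J(B_+)$ and $J(B_-)$ to $S$. Hence $Ne_k=\chi_kS$ with $\chi_k\in\{0,1\}$. We have $\chi_k=1$ if $B_+$ ends in $V_k$. We have $\chi_k=0$ unless a chain of thimbles joins $V_k$ to the end of a broken ray.

It remains to show that only finitely many valleys are joined in this way. Take a trajectory $Z$ that ends at the origin. No point of $\Lambda_\pi$ is a negative real number, so $Z$ is defined for all negative time. By Lemma \ref{lem:ends}, it runs from $\Re w=+\infty$ to $\Re w=-\infty$ inside a horizontal strip of finite width. It misses the real axis, which consists of $w_*$ and two trajectories ending at $w_*$. Its complex conjugate $\overline Z$ is a trajectory of the same kind, on the other side of the axis.

Neither $Z$ nor $\overline Z$ meets a valley, since $\psi<0$ on them. Nor do they meet a thimble or a broken ray, since distinct trajectories are disjoint. The broken rays, with all valleys and thimbles joined to them, form a connected set containing $w_*$. This set lies between $Z$ and $\overline Z$. So it contains only finitely many $V_k$.
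\end{proof}

\begin{prop}\label{prop:V}
For every real $u$, every nonzero element of $\mc V_u$ is differentially transcendental.
\end{prop}

\begin{proof}
Up to constant factors, the spaces $\mc V_u$ are translates of one another in the variable $\xi=\log y$. So we may take $u=\pi$. The elements of $M$ are meromorphic functions of $\xi\in\CC$. Translation by $2\pi i$ induces a differential automorphism $\sigma$ of $M$ over $\CC(y)$, with $\sigma e_k=e_{k+1}$. Put
\[
N_j=\sigma^jN\sigma^{-j}\in\mathfrak g(M),\qquad S_j=\sigma^jS .
\]
By Lemma \ref{lem:indep}, the space $\mc V_\pi$ is a free module of rank one over $\CC[\sigma^{\pm1}]$. In particular the $S_j$ are linearly independent.

Let $v=\sum v_ke_k$ be nonzero. Then $N_jv=c_j(v)S_j$, where
\[
\sum_jc_j(v)T^j=\Big(\sum_kv_kT^k\Big)\Big(\sum_l\chi_lT^{-l}\Big).
\]
Both factors are nonzero Laurent polynomials. So the set $\supp v=\{j:N_jv\neq0\}$ is finite and nonempty.

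Choose $m\in\supp S$. As $NS=0$, we have $m\neq0$. Let $j$ be the largest element of $\supp v$ if $m>0$, and the smallest if $m<0$. Then $N_{j+nm}v=0$ for all $n\geq1$. Define elements of $\mathfrak g(M)$ by
\[
D_0=N_j,\qquad D_n=[N_{j+nm},D_{n-1}].
\]
For $n\geq1$ we have $D_nv=N_{j+nm}D_{n-1}v$. Also $N_{i+m}S_i=c_m(S)S_{i+m}$ for every $i$. By induction,
\[
D_nv=c_j(v)\,c_m(S)^n\,S_{j+nm}.
\]
These elements are linearly independent. By Lemma \ref{lem:linearize}, $v$ is not differentially algebraic.
\end{proof}

The two terms in the formula for a stable density need not belong to the same space $\mc V_u$. When they do not, the grading separates them.

\begin{prop}\label{prop:diff}
For every real $b$, the function $h(\xi)=F(\xi)-F(\xi+ib)$ is either zero or differentially transcendental.
\end{prop}

\begin{proof}
Suppose first that $e^{ib}$ is a power of $\mu$. Then $F(\xi+ib)=F(\xi+2\pi ik)$ for some integer $k$, using \eqref{eq:quasi} when $\gamma<1$. So $y^{-2}h(\log y)\in\mc V_0$, and Proposition \ref{prop:V} applies.

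Otherwise $\Lambda_u\cap\Lambda_{u+b}=\{0\}$ for all $u$. Choose $u$ with $|u|<\pi/2$ such that $u$ and $u+b$ are both generic, and put
\[
v=e^{-iu}y^{-2}h(\log y+iu).
\]
This is the sum of $e_0\in\mc V_u$ and an element of $\mc V_{u+b}$. By Lemmas \ref{lem:chain} and \ref{lem:pure}, it lies in $\mc R_+$. For nonzero $\lambda\in\Lambda_u$, its homogeneous component $v_\lambda$ equals that of $e_0$. This component is a multiple of the integral over a thimble, so it lies in $\mc V_u$.

We claim that one of these $v_\lambda$ is nonzero. If not, $e_0$ is the integral over a ray, and so is the Laplace transform of a function of polynomial growth on $(0,\infty)$. Then $e_0$ is bounded as $y\to\infty$ with $\arg y=-u$. By \eqref{eq:ek}, this says that $t^{-2}F(\log t)$ is bounded as $t\to+\infty$. But
\[
F(\log t)=t\int_\RR e^{-t\phi(w)}e^w\,dw
\]
grows exponentially, since the integrand is positive and $\phi(w_*)<0$. This proves the claim.

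Suppose that $h$ is differentially algebraic. Then so is $v$, and by Lemma \ref{lem:linearize} so are all the $\Delta_+^nv$. By Vandermonde's determinant, each $v_\lambda$ is a linear combination of these. This contradicts Proposition \ref{prop:V}.
\end{proof}

\begin{thm}\label{thm:transc}
If $\alpha$ is irrational, or if $\alpha=1$ and $\beta\neq0$, then $f$ is differentially transcendental.
\end{thm}

\begin{proof}
We use Lemma \ref{lem:formula}. If $\alpha$ is irrational, write $z=e^{(1-\gamma)\xi}$ and $\omega=e^{i(1-\gamma)b}$ with $b$ real. Then $2\pi i\,xf(x)=F(\xi)-F(\xi+ib)$, where $\xi$ is a nonconstant affine function of $\log x$. If $\alpha=1$, then $2\pi i\,f(x)$ is a difference of the same form, where $\xi$ is a nonconstant affine function of $x$. As $f\neq0$, Proposition \ref{prop:diff} applies in both cases.
\end{proof}

\subsection{Consequences}

We can now finish the classification.

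\begin{thm}\label{thm:elementary}
The density $f$ is elementary exactly for the normal, Cauchy and L\'evy laws. It is Liouvillian exactly for the Cauchy law and the laws with $\alpha\in\{\frac12,2\}$. It is $1$-reducible, or equivalently $\CC$-Pfaffian on some domain, exactly for the Cauchy law and the laws with $\alpha\in\{\frac13,\frac12,\frac23,\frac32,2\}$.
\end{thm}

\begin{proof}
The Cauchy density is rational, so it belongs to all these classes. The classes consist of differentially algebraic functions, so by Theorem \ref{thm:transc} every other law that occurs has rational index $\alpha\neq1$. Now apply Theorem \ref{thm:rational}. Among indices in $(0,2]$, we have $q=2$ for $\frac12$ and $2$, and $q=3$ for $\frac13$, $\frac23$ and $\frac32$.
\end{proof}

\begin{cor}
The Cauchy law is the only stable law with an elementary distribution function.
\end{cor}

\begin{proof}
The derivative of an elementary function is elementary. The normal and L\'evy distribution functions are given by the error function, so they are not elementary.
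\end{proof}

\begin{rem}
Let $p_n(r)$ be the radial profile of the function on $\RR^n$ with Fourier transform $e^{-|t|^\alpha}$. This is the heat kernel of the fractional Laplacian at time one. It satisfies $p_{n+2}=-p_n'/(2\pi r)$, and $p_1$ is the stable density with $\beta=0$. So for odd $n$, the kernel is Liouvillian, $d$-reducible or differentially algebraic exactly when $p_1$ is.
\end{rem}

The function $S$ attached to Landau's law also governs the series of labelled trees.

\begin{cor}\label{cor:trees}
For every $k\in\ZZ$, the formal series $\sum_{n\geq1}n^{n+k}x^n$ is differentially transcendental.
\end{cor}

\begin{proof}
These series are related by the operator $x\,d/dx$, so we may assume $k=0$. Take $\gamma=1$ and $u=\pi$, so that $\psi=-we^w$. Let $w_0$ be the branch of $\psi^{-1}$ with $w_0(0)=0$. By Lagrange inversion, with the convention $0^0=1$,
\[
e^{w_0(\zeta)}=1-\sum_{n\geq1}(n-1)^{n-1}\frac{\zeta^n}{n!}.
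\]
As $\zeta$ increases from $0$ to $\kappa=1/e$, the branch runs along the real axis to $w_*=-1$. As in Lemma \ref{lem:pure}(3), it continues to thin sectors on both sides of the positive axis. The two Laplace transforms $T_\pm\in\mc A_\pm$ of $e^{w_0}$ satisfy $T_+-T_-=\pm S$.

Consider the elements of $\mc A_\pm$ whose kernel $g$ is holomorphic at $0$. Sending such an element to $\sum g^{(n)}(0)y^{-n-1}$ is an injective homomorphism of differential rings. It sends $1/y$ to $1/y$, and $T_\pm$ to
\[
y^{-1}-\sum_{n\geq0}n^ny^{-n-2}.
\]
Suppose that this series satisfies an algebraic differential equation. We may take its coefficients in $y^{-1}\CC[y^{-1}]$, and then $T_+$ and $T_-$ satisfy the same equation. So $S$ is differentially algebraic, contradicting Proposition \ref{prop:V}.
\end{proof}

In even dimension, the fractional heat kernel is related to $p_1$ by a derivative of half-integer order in $r^2$. Our arguments do not cover this operation.

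\begin{ques}
For even $n$ and irrational $\alpha$, is $p_n$ differentially transcendental?
\end{ques}

The inverse of a differentially algebraic function is differentially algebraic, so Theorem \ref{thmC} also holds for quantile functions. Reducibility need not pass to inverses, which leaves the following open.

\begin{ques}
For rational $\alpha\neq1$, what is the least $d$ for which the quantile function of a stable law is $d$-reducible?
\end{ques}

\end{document}
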